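\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Rational Ramsey--Tur\'an densities and $H$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey--Tur\'an density $\varrho(H)$ of a graph $H$ is the limiting maximum edge density of $n$-vertex $H$-free graphs with independence number $o(n)$. Erd\H{o}s, Hajnal, S\'os and Szemer\'edi showed that if $H$ has vertex arboricity $r\ge2$, then $\varrho(H)=1-\frac1\chi$ for some $\chi\in[r-1,r-\frac23]$. We show that every rational $\chi\in[r-1,r-\frac67)$ occurs. In particular, every rational number in $[0,\frac18)$ is the Ramsey--Tur\'an density of a single graph. Thus, in contrast with the Erd\H{o}s--Stone theorem, the possible densities are not well-ordered and have no jump at zero. We deduce that the pairs formed by the critical arboricity of $H$ and the minimum degree threshold for $H$-factors in graphs with independence number $o(n)$ are dense in a two-dimensional region. This disproves a conjecture of Chen, Han, Wang and Yang.
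\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, an \emph{$H$-factor} in $G$ is a family of disjoint copies of $H$ which together contain every vertex of $G$. In general host graphs, the conditions forcing one copy of $H$ or an $H$-factor are determined by the colourings of $H$. By the Erd\H{o}s--Stone--Simonovits theorem \cite{ESi,ESt}, the Tur\'an density of $H$ is $1-\frac1{\chi(H)-1}$, so the only possible densities are $0,\frac12,\frac23,\dots$. Following work of Alon and Yuster \cite{AY} and Koml\'os \cite{Kom}, K\"uhn and Osthus \cite{KO} proved that the minimum degree threshold for $H$-factors is either $1-\frac{1}{\chi(H)}$ or $1-\frac{1}{\chi_{cr}(H)}$, where $\chi_{cr}$ is the critical chromatic number.

The extremal graphs for these theorems typically have independent sets of linear size. Ramsey--Tur\'an theory (see the survey \cite{SS}) asks what happens when such sets are forbidden. Let $\mathrm{RT}(n,H,m)$ be the largest number of edges in an $n$-vertex $H$-free graph $G$ with $\alpha(G)\le m$. The \emph{Ramsey--Tur\'an density} of $H$ is
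\[
\varrho(H):=\lim_{\alpha\to0}\limsup_{n\to\infty}\frac{\mathrm{RT}(n,H,\alpha n)}{\binom n2}.
\]
Erd\H{o}s and S\'os \cite{ESo} determined it for odd cliques. Szemer\'edi \cite{Sz} and Bollob\'as and Erd\H{o}s \cite{BE} proved that $\varrho(K_4)=\frac14$. In 1983, Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{EHSS} settled all even cliques. They also bounded $\varrho(H)$ in terms of the \emph{vertex arboricity} $ar(H)$, the least number of parts in an \emph{acyclic partition} of $H$, that is, a partition of $V(H)$ into sets inducing forests.

\begin{theorem}[\cite{EHSS}]\label{thm:EHSS}
If $ar(H)=r\ge2$, then $1-\frac1{r-1}\le\varrho(H)\le1-\frac1{r-2/3}$. The two bounds are attained by $K_{2r-1}$ and $K_{2r}$ respectively.
\end{theorem}

An Erd\H{o}s--Stone theorem in this setting would have to locate $\varrho(H)$ within these intervals. This leads to the following problem, which goes back to \cite{EHSS}.

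\begin{problem}\label{prob}
Which numbers are Ramsey--Tur\'an densities of graphs? Do they form a discrete set, as Tur\'an densities do?
\end{problem}

For factors, let $\delta^*(H)$ be the infimum of all $d$ for which there is $\alpha>0$ such that, for large $n$ divisible by $|H|$, every $n$-vertex graph $G$ with $\delta(G)\ge dn$ and $\alpha(G)\le\alpha n$ has an $H$-factor. Balogh, Molla and Sharifzadeh \cite{BMS} and Knierim and Su \cite{KS} determined $\delta^*$ for cliques. Chen, Han, Wang and Yang \cite{CHWY} proved that
\[
1-\frac1{ar_{cr}(H)}\le\delta^*(H)\le1-\frac1{ar(H)}
\]
whenever $ar(H)\ge2$. Here $ar_{cr}(H):=\frac{(ar(H)-1)|H|}{|H|-\sigma(H)}$ is the \emph{critical arboricity}, and $\sigma(H)$ is the least size of a part in an acyclic partition with $ar(H)$ parts. For $ar(H)\ge3$, write $\mathrm{hcf}(H)=1$ if the differences between part sizes, taken over all these partitions, have highest common factor $1$. They conjectured an analogue of the K\"uhn--Osthus theorem, which for arboricity at least three reads as follows.

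\begin{conjecture}[\cite{CHWY}]\label{conj}
If $ar(H)\ge3$ and $\mathrm{hcf}(H)=1$, then $\delta^*(H)=1-\frac1{ar_{cr}(H)}$.
\end{conjecture}

\subsection{Main results}

Our main result shows that Ramsey--Tur\'an densities include all rationals in an initial segment of every interval of Theorem~\ref{thm:EHSS}.

\begin{theorem}\label{thm:main}
Given an integer $r\ge2$ and a rational $\chi$ with $r-1\le\chi<r-\frac67$, there exists a graph $H$ with $ar(H)=r$ and $\varrho(H)=1-\frac1\chi$.
\end{theorem}

The graphs $H$ are explicit. The case $r=2$ gives the following.

\begin{coro}
Every rational number in $[0,\frac18)$ is the Ramsey--Tur\'an density of a graph. In particular, there are graphs with arbitrarily small positive Ramsey--Tur\'an density, and the set of Ramsey--Tur\'an densities is not well-ordered.
\end{coro}

So the second question in Problem~\ref{prob} has a negative answer, even for graphs of a fixed arboricity. The closest earlier results concern cliques under a stronger assumption on the host graph, namely that every set of linear size contains a $K_p$. In that setting Balogh and Lenz \cite{BL} built analogues of the Bollob\'as--Erd\H{o}s graph whose densities are powers of $\frac12$, and Liu, Reiher, Sharifzadeh and Staden \cite{LRSS} obtained all rational densities by letting $p$ vary. In Theorem~\ref{thm:main} the assumption is the classical one, and only the forbidden graph varies.

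We next turn to factors. Conjecture~\ref{conj} asserts that the points $\big(ar_{cr}(H),\frac1{1-\delta^*(H)}\big)$ lie on a line. We show that they are dense in a triangle.

\begin{theorem}\label{thm:factor}
Given an integer $r\ge3$, reals $x,y$ with $r-1\le x\le y\le r-\frac67$ and $\eps>0$, there exists a graph $H$ with $ar(H)=r$ and $\mathrm{hcf}(H)=1$ such that
\[
|ar_{cr}(H)-x|\le\eps\qquad\text{and}\qquad\Big|\delta^*(H)-\Big(1-\frac1y\Big)\Big|\le\eps .
\]
\end{theorem}

Hence Conjecture~\ref{conj} fails for every arboricity, and it cannot be repaired by allowing a choice among finitely many continuous functions of $ar_{cr}(H)$.

Our results do not settle Problem~\ref{prob} completely. We do not determine which $\chi\in[r-\frac67,r-\frac23)$ occur, or whether $\varrho(H)$ can be irrational.

\subsection{Proof strategy}

The main case is $r=2$. Given a rational $\theta=j/k<\frac12$, we design a graph $H_\theta$ for which $\theta/2$ is the critical density of a regular pair $(X,Y)$. The two tasks are to (i) construct $H_\theta$-free pairs of density close to $\theta/2$ and (ii) embed $H_\theta$ in every denser regular pair.

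For (i), we do not use spheres. Every vertex carries a label from a finite set $K$ and a function $K\to\ZZ_q$. Two vertices on opposite sides are adjacent if the function of each sends the label of the other into a prescribed arc. The two arcs have relative lengths about $\theta$ and $\frac12$. Along an edge inside a side, the values of the function are reflected, except on a bounded set $W$ of labels. Encoding vertices by functions and applying the invariance principle \cite{MOO} is an idea from the work of Dinur, Mossel and Regev \cite{DMR} on approximate colouring, and their theorem gives the small independence number. Our additional ingredient is that the labels of an edge \emph{record} information about $W$. Bounded subgraphs can then certify which of two reflections an edge applies at a given coordinate. The two reflections compose to a rotation of order $k$. Along an alternating path we therefore meet $k$ equally spaced values, at most $j$ of which fit into an arc of relative length less than $\theta$. (Arcs and rotations also appear, in a different way, in \cite{LRSS}.)

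For (ii), we show that such certificates are available in every regular pair with small independence number. If the pair has density $p$, then either one forbidden configuration appears, or a vertex of $Y$ `marks' on average at least about a $2p$-fraction of $X$. When $2p>\theta$, a random alternating path meets $j+1$ marked vertices with positive probability. This gives one of finitely many configurations, and $H_\theta$ is built so that any one of them can be extended to it.

\subsection{Basic notation and organization}

We write $|G|$ for the order of a graph $G$, and $[a,b]$ for the set of integers between $a$ and $b$ when these are integers. The \emph{join} of disjoint graphs is obtained by adding all edges between different ones. In a hierarchy $\beta\ll\gamma$, constants are chosen from right to left.

A \emph{two-sided graph} is a graph with an ordered vertex partition $(X,Y)$ into two \emph{sides}. Copies of two-sided graphs are required to preserve the sides. An edge inside a side is an \emph{inner edge}, and we call it an $X$-edge or a $Y$-edge accordingly. In a two-sided graph, $N(v)$ always denotes the set of neighbours of $v$ \emph{on the other side}. For a set $U$ inside one side, such as an inner edge, we put $N(U):=\bigcap_{v\in U}N(v)$.

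Section~\ref{sec:factor} deduces Theorem~\ref{thm:factor} from Theorem~\ref{thm:main}. Section~\ref{sec:main} defines $H_\theta$ and proves Theorem~\ref{thm:main} from two main lemmas. These are proved in Sections~\ref{sec:con} and~\ref{sec:emb}.

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

For an $r$-chromatic graph $B$, recall that $\chi_{cr}(B)=\frac{(r-1)|B|}{|B|-s}$, where $s$ is the least size of a class in a proper $r$-colouring of $B$.

\begin{theorem}[\cite{Kom}]\label{thm:Kom}
Given a graph $B$ and $\eta>0$, the following holds for large $n$. Every $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(B))n$ contains disjoint copies of $B$ covering all but at most $\eta n$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
By approximation, we may assume that $x,y$ are rational and $r-1<x<y<r-\frac67$. Theorem~\ref{thm:main} gives $H_0$ with $ar(H_0)=r$ and $\varrho(H_0)=1-\frac1y$. Let $N$ be large with $s:=(x-r+1)N$ an integer. Let $B$ be the complete $r$-partite graph with one class of size $s$ and $r-1$ classes of size $N$, so that $\chi_{cr}(B)=x$. Let $H$ be the disjoint union of $H_0$, $B$ and one isolated vertex, and put $h:=|H|$. Clearly $ar(H)=r$.

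Consider an acyclic partition of $H$ into $r$ parts. Moving the isolated vertex between two parts changes their differences with a third part by one, so $\mathrm{hcf}(H)=1$. Every class of $B$ has two vertices in some part, and two classes cannot do so in the same part, as this creates a $C_4$. Hence each part contains all but at most $r-1$ vertices of some class. It follows that $s-r\le\sigma(H)\le s+|H_0|+1$, so $|ar_{cr}(H)-x|\le\eps$ for large $N$.

For every $\mu>0$ there are arbitrarily large $H_0$-free graphs of density at least $1-\frac1y-\mu$ with arbitrarily small independence ratio. Repeatedly deleting vertices of relative degree less than $1-\frac1y-2\mu$ leaves a proportion of the vertices that is bounded below in terms of $\mu$. After deleting fewer than $h$ further vertices for divisibility, these graphs show that $\delta^*(H)\ge1-\frac1y$.

Conversely, let $\frac1n\ll\alpha\ll\eps,\frac1h$ with $h\mid n$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-\frac1y+\eps)n$ and $\alpha(G)\le\alpha n$. For large $N$ we have $|H_0|/h\le\eps/2$, so we can greedily remove $n/h$ disjoint copies of $H_0$. The remaining graph has $(|B|+1)n/h$ vertices and minimum degree at least $(1-\frac1x)n$. By Theorem~\ref{thm:Kom} with $\eta=1/(|B|+1)$, it contains $n/h$ disjoint copies of $B$. The last $n/h$ vertices complete an $H$-factor.
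\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The forbidden graphs}

For the rest of the paper, fix a rational $\theta\in(0,\frac12)$ and write $\theta=j/k$, with $k$ large enough that $\theta+\frac1k\le\frac12$. The next two definitions apply to any two-sided graph.

\begin{defn}
A \emph{fan} consists of a path $uvw$ in one side, an edge $ab$ in the other side, and the edges $au,av,bv,bw$. We call $v$ its \emph{hub}, $u,w$ its \emph{tips} and $uv,vw$ its \emph{arms}. An inner edge $e$ \emph{caps} the fan if $u,w\in N(e)$. We write $e\to f$ if $e$ caps a fan with arm $f$, and $e\to^df$ if there is a chain of $d$ arrows from $e$ to $f$.
\end{defn}

Each arrow changes the side, which explains the parities below.

\begin{defn}\label{def:rel}
\leavevmode
\begin{itemize}
\item An $X$-edge $e$ \emph{remembers} a vertex $v$ if $e\to^df$ for some inner edge $f\subseteq N(v)$, where $d=1$ if $v\in X$ and $d=2$ if $v\in Y$.
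\item A vertex $c\in X$ \emph{follows} an inner edge $e$ if $e^*\to^de$ for some $X$-edge $e^*$ containing $c$, where $d=2$ if $e\subseteq X$ and $d=3$ if $e\subseteq Y$.
\item A vertex $z\in Y$ \emph{marks} $x\in X$ if some $Y$-edge containing $z$ caps a fan with hub $x$.
\end{itemize}
\end{defn}

A \emph{witness} for one of these relations, or for an arrow, is the subgraph described in its definition. In the next definition all listed objects are disjoint. Each relation is imposed by adding a witness in which all vertices, other than those being related, are new and distinct.

\begin{defn}\label{def:F}
The family $\cF$ consists of the following two-sided graphs. Each contains a path $c_1\kappa c_2$ in $X$, whose middle vertex $\kappa$ is called its \emph{key}.
\begin{itemize}
\item The graph $F_0$ also has a $Y$-edge $f$ and an $X$-edge $e$, such that $c_2$ follows $f$, $f\to e$, and $e$ remembers $c_1$.
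\item For each $P\subseteq[0,k-1]$ with $|P|=j+1$, the graph $F_P$ also has a fan with tips $z_0,z_2$ and hub $z_1$, where $z_0,z_1,z_2\in N(c_1)$, and a path $x_0x_1\dots x_{2k-2}$ in $X$ with edges $e_i=x_{i-1}x_i$, such that
\begin{enumerate}[label=(\alph*)]
\item $e_i$ remembers $z_1$ if $i$ is odd, and $z_2$ if $i$ is even;
\item $c_2$ follows every $e_i$, where the fan with arm $e_i$ has hub $x_i$;
\item $z_0$ marks $x_{2i}$ for every $i\in P$.
\end{enumerate}
\end{itemize}
\end{defn}

Note that $|\cF|\ge3$ and that every key has degree two. We now combine $\cF$ into one graph.

\begin{defn}\label{def:H}
Let $H'$ be the disjoint union of the members of $\cF$, together with a cycle on the set of their keys. Let $H''$ be a disjoint copy of $H'$ with the sides exchanged. The graph $H_\theta$ is obtained from $H'\cup H''$ as follows. Add a copy of $K_{3,3}$ with classes $Z_X$ and $Z_Y$. For every non-key vertex $v$ of $H'\cup H''$ on side $X$, add two new disjoint edges and join their four ends to all of $\{v\}\cup Z_X$. Do the same, with $Z_Y$ in place of $Z_X$, for every non-key vertex of $H'\cup H''$ on side $Y$. Finally, forget the sides.
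\end{defn}

\begin{fac}\label{fac:rigid}
Let $(X,Y)$ be any partition of $V(H_\theta)$ into two sets inducing forests. Then the resulting two-sided graph contains a member of $\cF$. In particular, both $X$ and $Y$ span an edge.
\end{fac}

\begin{proof}
One side contains two vertices of $Z_X$. Since it has no $C_4$, the other side contains two vertices of $Z_Y$. The graph $H_\theta$ has an automorphism exchanging $H'$ with $H''$ and $Z_X$ with $Z_Y$, so we may assume that $|Z_X\cap X|\ge2$ and $|Z_Y\cap Y|\ge2$.

Let $v$ be a non-key vertex whose original side was $X$. At most one of the four vertices added for $v$ lies in $X$, as otherwise $X$ contains a $C_4$. So one of the two added edges lies in $Y$, and as $Y$ has no triangle, $v\in X$. By symmetry, every non-key vertex of $H'$ lies on its original side. The keys of $H'$ form a cycle, so one of them lies in $X$, and we obtain the corresponding member of $\cF$.
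\end{proof}

The following two lemmas are the core of the paper. As usual, $d(X,Y)=\frac{e(X,Y)}{|X||Y|}$, and $(X,Y)$ is \emph{$\eps$-regular} if $|d(A,B)-d(X,Y)|\le\eps$ for all $A\subseteq X$ and $B\subseteq Y$ with $|A|\ge\eps|X|$ and $|B|\ge\eps|Y|$.

\begin{lemma}[Construction]\label{lem:con}
Given $\alpha,\eps>0$ and $g\in\mathbb N$, the following holds for sufficiently large $n$. There is a two-sided graph $G$ with $|X|=|Y|=n$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $d(X,Y)\ge\frac\theta2-\eps$;
\item $G[X]$ and $G[Y]$ have girth greater than $g$ and independence number at most $\alpha n$;
\item $G$ contains no member of $\cF$, and no $K_4$ with two vertices on each side.
\end{enumerate}
\end{lemma}

\begin{lemma}[Embedding]\label{lem:emb}
Given $\beta>0$, there exists $\eps>0$ such that the following holds for sufficiently large $n$. Let $G$ be a two-sided graph with $|X|=|Y|=n$ and $\alpha(G)\le\eps n$. If $(X,Y)$ is $\eps$-regular with density at least $\frac\theta2+\beta$, then $G$ contains $H_\theta$.
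\end{lemma}

Applying Lemma~\ref{lem:emb} to the join of two graphs with large girth and small independence number \cite{Erd}, we see that $ar(H_\theta)\le2$.

\subsection{Proof of the main result}

We use Szemer\'edi's regularity lemma, the fact that linear-sized subsets of a regular pair form a regular pair of about the same density (see \cite{KoSi}), and the following result.

\begin{lemma}[\cite{EHSS}; see also the embedding lemma of \cite{CHWY}]\label{lem:forests}
Given integers $a\ge b\ge1$, $s\in\mathbb N$ and $\beta>0$, there exists $\eps>0$ such that the following holds for large $n$. Let $V_1,\dots,V_a$ be disjoint $n$-sets in a graph $G$ with $\alpha(G)\le\eps n$. Suppose that all pairs of them are $\eps$-regular with density at least $\beta$, and that all pairs among $V_1,\dots,V_b$ have density at least $\frac12+\beta$. Then $G$ contains the join of any $b$ forests and $a-b$ edgeless graphs, each of order at most $s$.
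\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\chi=r-1$, take $H=K_{2r-1}$. Otherwise choose the rational $\theta\in(0,\frac12)$ so that
\[
\chi=r-2+\frac{2}{2-\theta/2}.
\]
Let $A_2$ consist of $r+1$ disjoint copies of $H_\theta$, and let each of $A_3,\dots,A_r$ consist of $r+1$ disjoint copies of $K_2$. Let $H$ be the join of $A_2,\dots,A_r$. Then $ar(H)\le r$.

\medskip\noindent\emph{Lower bound.}
Consider a partition of $V(H)$ into $r$ possibly empty sets inducing forests. Say that $A_i$ \emph{owns} a part if it has at least two vertices there. No part has two owners, since it has no $C_4$. Each $A_i$ has at most $r$ vertices in parts that it does not own, so one of its $r+1$ copies of $H_\theta$ or $K_2$ lies within the parts that it owns. As $H_\theta$ is not a forest, $A_2$ owns exactly two parts and every other $A_i$ owns exactly one. In particular $ar(H)=r$. Moreover, by Fact~\ref{fac:rigid}, every part contains an edge of its owner.

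Take a graph from Lemma~\ref{lem:con} with $g=|H|$ and sides $X,Y$ of size about $\frac{n}{(2-\theta/2)\chi}$. Form its join with $r-2$ graphs of order about $n/\chi$, girth greater than $|H|$ and independence number at most $\alpha n$. The result has $n$ vertices, independence number at most $2\alpha n$ and density at least $1-\frac1\chi-\eps-o(1)$. A copy of $H$ in it would inherit a partition as above. If $X$ and $Y$ have different owners, we find a $K_4$ with two vertices in each. Otherwise $X\cup Y$ contains $H_\theta$, and hence a member of $\cF$ by Fact~\ref{fac:rigid}. Both are impossible, so $\varrho(H)\ge1-\frac1\chi$.

\medskip\noindent\emph{Upper bound.}
We use a weighted Tur\'an argument in the spirit of \cite{EHSS}. Given $\mu>0$, choose
\[
\tfrac1n\ll\alpha\ll\eps\ll\beta\ll\mu,\tfrac1{|H|}.
\]
Let $G$ be an $n$-vertex graph of density at least $1-\frac1\chi+\mu$ with $\alpha(G)\le\alpha n$. Take an $\eps$-regular partition with clusters $V_1,\dots,V_m$ of equal size. Put $w_{i\ell}=0$ if $i=\ell$, or if $(V_i,V_\ell)$ is irregular or has density less than $\beta$. Otherwise let $w_{i\ell}$ be the least $w\in\{\frac\theta2,\frac12,1\}$ with $d(V_i,V_\ell)\le w+\beta$. Then $\sum_{i,\ell}w_{i\ell}/m^2>1-\frac1\chi$.

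Choose a probability vector $\mathbf x$ maximising $\sum_{i,\ell}w_{i\ell}x_ix_\ell$, with minimal support $I$. Write the maximum as $1-\frac1{\chi'}$, so $\chi'>\chi$. We have $w_{i\ell}>0$ for all distinct $i,\ell\in I$, since otherwise the form is linear when weight is moved from $i$ to $\ell$, and we could shrink $I$. Put $u_i:=\chi'x_i$. By optimality,
\begin{equation}\label{eq:opt}
\sum_{\ell\in I}(1-w_{i\ell})u_\ell=1\quad\text{for all }i\in I,\qquad\text{and}\qquad\sum_{i\in I}u_i=\chi'>\chi>r-1 .
\end{equation}
Call a pair in $I$ \emph{heavy} if it has weight $1$, and \emph{light} otherwise. Let $a:=|I|$ and let $b$ be the largest size of a subset of $I$ whose pairs are all heavy. If $a+b\ge2r$, then $H\subseteq G$ by Lemma~\ref{lem:forests}, because a forest splits into two independent sets. So assume that $a+b\le2r-1$.

Repeatedly pick a remaining index $i\in I$ with the largest $u_i$, and remove it together with the $d$ remaining indices that form light pairs with it. By \eqref{eq:opt}, the removed values sum to at most
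\[
\min\{2-u_i,(d+1)u_i\}\le\frac{2(d+1)}{d+2}\le\frac{(d+1)+2}3 .
\]
The picked indices form heavy pairs, so there are at most $b$ steps and $\chi'\le(a+2b)/3$. As $\chi'>r-1$ and $a+b\le 2r-1$, this gives $b\ge r-1$. Also $a\ge r$, since every $u_i\le1$. Thus $a=r$ and $b=r-1$.

We may now assume that $I=[1,r]$, that every light pair contains $1$, and that $\{1,2\}$ is light. If another pair, say $\{1,3\}$, were light, then adding the equations for $i=2,3$ in \eqref{eq:opt} would give $u_1+u_2+u_3\le2$ and so $\chi'\le r-1$. Hence all other pairs are heavy, and \eqref{eq:opt} gives $\chi'=r-2+\frac2{2-w_{12}}$. Since $\chi'>\chi$, we have $w_{12}>\frac\theta2$, that is, $d(V_1,V_2)>\frac\theta2+\beta$.

Embed $A_i$ in $V_i$ for $i\in[3,r]$, one edge at a time. At each step let $V'_\ell$ be the set of unused vertices of $V_\ell$ adjacent to everything embedded in the other clusters. By regularity, at least half of the vertices of $V_i'$ have at least $\frac{1+\beta}2|V_\ell'|$ neighbours in $V'_\ell$ for every $\ell\in I\setminus\{i\}$. Choose an edge among them. Its ends have at least $\beta|V'_\ell|$ common neighbours in each $V_\ell'$. Thus every $V'_\ell$ keeps a proportion of $V_\ell$ that is bounded below in terms of $\beta$ and $r$. Finally, apply Lemma~\ref{lem:emb} $r+1$ times to equal-sized subsets of $V_1'$ and $V_2'$ to embed $A_2$. So $H\subseteq G$.
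\end{proof}

\section{The construction}\label{sec:con}

\subsection{Functions and labels}

The proof of Lemma~\ref{lem:con} uses three lemmas, which are proved in Section~\ref{sec:conlem}. The first is a coloured form of Erd\H{o}s's construction \cite{Erd}.

\begin{lemma}\label{lem:girth}
Given $g,m\in\mathbb N$ and $\gamma>0$, the following holds for sufficiently large $N$. There is an $N$-vertex graph with girth greater than $g$ and maximum degree at most $N^{1/3}$, whose edges are coloured with $m$ colours so that any two sets of at least $\gamma N$ vertices are joined by an edge of every colour.
\end{lemma}

In the second lemma, it is essential that $t$ does not depend on $K$ and that $W$ does not depend on $\varphi$.

\begin{lemma}\label{lem:junta}
Given $q\ge3$ and $\delta>0$, there exists $t\in\mathbb N$ such that the following holds. For every finite set $K$ and every $A\subseteq\ZZ_q^K$ of density at least $\delta$, there is $W\subseteq K$ with $|W|\le t$ such that for every $\varphi\in\ZZ_q^K$ there are $\sigma,\sigma'\in A$ with
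\[
\sigma(\xi)+\sigma'(\xi)\in\varphi(\xi)+\{-1,0,1\}\qquad\text{for all }\xi\in K\setminus W.
\]
\end{lemma}

The third lemma provides the labels. A \emph{label system} is a disjoint union $\Gamma$ of triangle-free graphs $\Gamma_0,\dots,\Gamma_6$, in which each edge of $\Gamma_\ell$ is assigned a subset of $V(\Gamma_0)\cup\dots\cup V(\Gamma_{\ell-1})$, called its \emph{record}. A set $C\subseteq V(\Gamma)$ is \emph{convex} if it contains every path of length at most three whose ends lie in $C$. It is \emph{closed} if it is convex and contains the record of every edge of $\Gamma[C]$. Intersections of closed sets are closed.

The set of \emph{labels} is $K:=V(\Gamma_0)\times\dots\times V(\Gamma_6)$. For $W\subseteq K$ and $\ell\in[0,6]$, let $C_\ell(W)$ be the smallest closed set containing the coordinates $\xi_0,\dots,\xi_\ell$ of every $\xi\in W$. Put $C_{-1}(W):=\emptyset$. Clearly $C_0(W)\subseteq\dots\subseteq C_6(W)$. We say that two labels $\xi,\xi'$ are \emph{$W$-adjacent} if, for every $\ell\in[0,6]$,
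\begin{itemize}
\item $\xi_\ell\xi'_\ell$ is an edge of $\Gamma_\ell$ with record $C_{\ell-1}(W)$, and
\item $\xi_\ell$ and $\xi_\ell'$ are at distance at least three from $C_6(W)$ in $\Gamma$.
\end{itemize}

\begin{lemma}\label{lem:label}
Given $t\in\mathbb N$ and $\delta>0$, there is a label system such that, for all $W\subseteq K$ with $|W|\le t$ and all $L,L'\subseteq K$ of density at least $\delta$, some label in $L$ is $W$-adjacent to some label in $L'$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:con}}

\begin{proof}[Proof of Lemma~\ref{lem:con}]
Let $q$ be a large multiple of $4k$. Put $\rho:=\theta q/2-3k$, and define two arcs in $\ZZ_q$ by
\[
S_X:=[-\rho,\rho],\qquad S_Y:=[-\tfrac q4+1,\tfrac q4-1].
\]
Let $\delta:=\alpha/6$. Take $t$ from Lemma~\ref{lem:junta}, and then a label system from Lemma~\ref{lem:label}.

We first define a two-sided graph $G^0$, whose sides $X^0$ and $Y^0$ are copies of $K\times\ZZ_q^K$. Write a vertex as $v=(\lambda(v),\sigma_v)$, and let $\lambda_\ell(v)$ be the $\ell$th coordinate of $\lambda(v)$.
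\begin{itemize}
\item Join $x\in X^0$ to $y\in Y^0$ if $\sigma_x(\lambda(y))\in S_X$ and $\sigma_y(\lambda(x))\in S_Y$.
\item Join two vertices $u,v$ on the same side if there is $W\subseteq K$ with $|W|\le t$ such that $\lambda(u),\lambda(v)$ are $W$-adjacent and
\begin{equation}\label{eq:reflect}
\sigma_u(\xi)+\sigma_v(\xi)\in\varphi(\xi)+\{-1,0,1\}\qquad\text{for all }\xi\in K\setminus W,
\end{equation}
where
\[
\varphi(\xi):=\begin{cases}\frac q2+\frac qk&\text{if $u,v\in X^0$ and $\xi_2$ is at distance exactly one from $C_4(W)$;}\\[2pt] \frac q2&\text{otherwise.}\end{cases}
\]
\end{itemize}
For each inner edge $e$, fix one such set $W(e)$ and write $C_\ell(e):=C_\ell(W(e))$.

We have $d(X^0,Y^0)=|S_X||S_Y|/q^2\ge\frac\theta2-\frac\eps2$, as $q$ is large. Moreover, every subset $U$ of a side with density at least $2\delta$ spans an edge. Indeed, let $A$ be the set of all $\sigma$ for which $L_\sigma:=\{\xi:(\xi,\sigma)\in U\}$ has density at least $\delta$. Then $A$ has density at least $\delta$. Lemma~\ref{lem:junta} gives a set $W$, which determines $\varphi$, and then gives $\sigma,\sigma'\in A$ satisfying \eqref{eq:reflect}. Lemma~\ref{lem:label} gives $W$-adjacent labels in $L_\sigma$ and $L_{\sigma'}$, and hence an edge in $U$.

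Now let $m:=|X^0|$. Split $n$-sets $X$ and $Y$ into $m$ almost equal classes each, indexed by $X^0$ and $Y^0$. Join two classes on opposite sides completely if their indices are adjacent in $G^0$. On each side, place a graph from Lemma~\ref{lem:girth} with one colour and $\gamma=2\delta/m$, and keep only the edges between classes with adjacent indices. Call the result $G$. Then (i) holds for large $n$, and both sides have girth greater than $g$. A set of $\alpha n=6\delta n$ vertices in one side has at least $\gamma n$ vertices in each of at least $2\delta m$ classes. Two of these classes have adjacent indices, so the set spans an edge. This proves (ii).

It remains to prove (iii). Vertices and inner edges of $G$ inherit $\lambda$, $\sigma$ and $W$ from $G^0$. Every inner edge $e$ has the following properties, for all $\ell\in[0,6]$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $v\in N(e)$, then $\lambda(v)\in W(e)$, and so $\lambda_\ell(v)\in C_\ell(e)$.
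\item\label{A2} If $v\in e$, then $\lambda_\ell(v)$ is at distance at least three from $C_6(e)$.
\item\label{A3} A closed set containing $\lambda_\ell(v)$ for both ends $v$ of $e$ contains $C_{\ell-1}(e)$.
\end{enumerate}
Property \ref{A1} follows from \eqref{eq:reflect}, because $S_Y+S_Y$ avoids $[\frac q2-1,\frac q2+1]$ and, as $\theta+\frac1k\le\frac12$, the set $S_X+S_X$ avoids $[\frac q2-1,\frac q2+\frac qk+1]$. The other two follow from the definition of $W$-adjacency.

If an $X$-edge $e$ and a $Y$-edge $f$ span a $K_4$, then $C_0(f)\subseteq C_1(e)$ by \ref{A1} and \ref{A3}. For $v\in e$ we get $\lambda_0(v)\in C_0(f)\subseteq C_1(e)$, contrary to \ref{A2}. To exclude the members of $\cF$, we show that records are passed along arrows.

\begin{claim}\label{cl:arrow}
Let $\ell\in[2,6]$. The tips $u,w$ of any fan satisfy $\lambda_\ell(u)\ne\lambda_\ell(w)$. Moreover, if $e\to f$, then $C_{\ell-1}(f)\subseteq C_\ell(e)$.
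\end{claim}

To see this, let the fan consist of $uvw$ and $ab$, and suppose that $\lambda_\ell(u)=\lambda_\ell(w)$. Then both arms give the same edge of $\Gamma_\ell$, whose record is $C:=C_{\ell-1}(uv)=C_{\ell-1}(vw)$. By \ref{A1}, $C$ contains $\lambda_{\ell-1}(a)$ and $\lambda_{\ell-1}(b)$. Since $v\in N(ab)$, \ref{A1} and \ref{A3} give $\lambda_{\ell-2}(v)\in C_{\ell-2}(ab)\subseteq C$. This contradicts \ref{A2} for the edge $uv$. Hence $\lambda_\ell(u)\lambda_\ell(v)\lambda_\ell(w)$ is a path in $\Gamma_\ell$. If $e$ caps the fan, then $C_\ell(e)$ contains the ends of this path by \ref{A1}, and its middle vertex by convexity. Applying \ref{A3} to the arm $f$ proves the claim.

\medskip
Suppose that $G$ contains a member of $\cF$. Because of the path $c_1\kappa c_2$, the vertices $\lambda_0(c_1)$ and $\lambda_0(c_2)$ are at distance at most two. So \ref{A2} gives
\begin{equation}\label{eq:key}
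\lambda_0(c_1)\notin C_6(e^*)\qquad\text{for every $X$-edge $e^*$ containing $c_2$.}
\end{equation}
In a copy of $F_0$ we have $e^*\to^5f'$ for some such $e^*$ and some inner edge $f'\subseteq N(c_1)$. Then $\lambda_0(c_1)\in C_1(f')\subseteq C_6(e^*)$ by \ref{A1} and Claim~\ref{cl:arrow}, contradicting \eqref{eq:key}.

Now consider a copy of $F_P$. Put $\xi:=\lambda(z_0)$ and $\zeta_a:=\lambda_2(z_a)$ for $a\in[0,2]$. By Claim~\ref{cl:arrow}, $\zeta_0\zeta_1\zeta_2$ is a path in $\Gamma_2$. Fix $i$ and put $C:=C_4(e_i)$. As $c_2$ follows $e_i$, Claim~\ref{cl:arrow} and \eqref{eq:key} give $\lambda_0(c_1)\notin C$. On the other hand, $\lambda_0(c_1)$ lies in both $C_1(z_0z_1)$ and $C_1(z_1z_2)$ by \ref{A1}. So by \ref{A3}, $C$ contains neither $\{\zeta_0,\zeta_1\}$ nor $\{\zeta_1,\zeta_2\}$. Also, if $e_i$ remembers $z_a$, then $\zeta_a\in C$ by \ref{A1} and Claim~\ref{cl:arrow}.

If $i$ is odd, then $\zeta_1\in C$ and $\zeta_0\notin C$, so $\zeta_0$ is at distance exactly one from $C$. If $i$ is even, then $\zeta_2\in C$ and $\zeta_1\notin C$. In this case $\zeta_0$ is at distance at least two from $C$, as otherwise $\zeta_1$ would lie on a path of length two or three with both ends in $C$. In both cases $\xi_2=\zeta_0\notin C$, so $\xi\notin W(e_i)$. Writing $s_i:=\sigma_{x_i}(\xi)$, we obtain from \eqref{eq:reflect} that
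\[
s_{i-1}+s_i\in\begin{cases}\frac q2+\frac qk+\{-1,0,1\}&\text{for odd }i,\\[2pt] \frac q2+\{-1,0,1\}&\text{for even }i.\end{cases}
\]
Therefore
\begin{equation}\label{eq:rotate}
s_{2i}\in s_0-\frac{iq}k+[-2i,2i]\qquad\text{for all }i\in[0,k-1].
\end{equation}

Next let $i\in P$. Some $Y$-edge $f$ containing $z_0$ caps a fan with hub $x_{2i}$. Let $u$ be a tip of this fan. Then $C_4(ux_{2i})\subseteq C_5(f)$ by Claim~\ref{cl:arrow}, and this set is at distance at least three from $\zeta_0$ by \ref{A2}. So \eqref{eq:reflect} applies to the edge $ux_{2i}$ at $\xi$, with $\varphi(\xi)=\frac q2$. As $u$ is adjacent to $z_0$, we have $\sigma_u(\xi)\in S_X$, and hence $s_{2i}\in\frac q2+[-\rho-1,\rho+1]$.

By \eqref{eq:rotate}, the $j+1$ points $s_0-iq/k$ with $i\in P$ lie in an arc of length $2\rho+4k<jq/k$. But they are among $k$ equally spaced points of $\ZZ_q$, so any arc containing them has length at least $jq/k$. This contradiction proves (iii).
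\end{proof}

\subsection{Proof of related lemmas}\label{sec:conlem}

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
We may assume that $g\ge3$. Take a random graph with edge probability $N^{-1+1/(2g)}$, and colour its edges uniformly at random. With high probability, the maximum degree is at most $N^{1/3}$ and only $o(N)$ vertices lie on cycles of length at most $g$. Two given disjoint sets of at least $\gamma N/3$ vertices miss a given colour with probability $\exp(-\Omega(N^{1+1/(2g)}))$. By a union bound over at most $m4^N$ choices, with high probability this never happens. Now delete all edges at the vertices of the short cycles.
\end{proof}

For Lemma~\ref{lem:junta} we need some Fourier analysis on $\ZZ_q^K$ with the uniform measure. The \emph{low-degree influence} $I_\xi^{\le d}(f)$ is the sum of $|\hat f(\psi)|^2$ over all characters $\psi$ which depend on the coordinate $\xi$ and on at most $d$ coordinates in total. If $f$ takes values between $0$ and $1$, then $\sum_\xi I^{\le d}_\xi(f)\le d$ by Parseval's identity. We use the following qualitative form of the lower bound in \cite[Theorem~3.1]{DMR}.

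\begin{theorem}[\cite{DMR}]\label{thm:DMR}
Let $T$ be a symmetric Markov operator on $\ZZ_q$ whose nontrivial eigenvalues have absolute value less than $1$, and let $\delta>0$. There exist $\tau>0$ and $d\in\mathbb N$ such that the following holds for every finite set $K$. If $f_1,f_2$ are functions on $\ZZ_q^K$ with values between $0$ and $1$ and means at least $\delta$, and $\min\{I_\xi^{\le d}(f_1),I_\xi^{\le d}(f_2)\}<\tau$ for all $\xi\in K$, then $\langle f_1,T^{\otimes K}f_2\rangle>0$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
Let $T$ add a uniformly random element of $\{-1,0,1\}$. This walk is symmetric, irreducible and aperiodic, so Theorem~\ref{thm:DMR} gives $\tau$ and $d$. Put $t:=\lceil d/\tau\rceil$ and $W:=\{\xi:I_\xi^{\le d}(1_A)\ge\tau\}$, so that $|W|\le t$. Let $f_1$ be obtained from $1_A$ by averaging over the coordinates in $W$. Then $I^{\le d}_\xi(f_1)<\tau$ for all $\xi$.

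Given $\varphi$, put $f_2(\sigma):=f_1(\varphi-\sigma)$. By Theorem~\ref{thm:DMR} there are $\sigma,\sigma''$ with $f_1(\sigma)f_2(\sigma'')>0$ and $\sigma-\sigma''\in\{-1,0,1\}^K$. Both $\sigma$ and $\sigma':=\varphi-\sigma''$ can be changed on $W$ into elements of $A$, and these are as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
We first show that, in a graph of girth greater than $3s$, every set of at most $s$ vertices lies in a convex set of at most $3s$ vertices. If the current set $U$ is not convex, add a path with both ends in $U$ and one or two interior vertices, all outside $U$. Let $c(U)$ be the number of components induced by $U$, and suppose that $|U|+2c(U)\le3s$, as is true initially. The ends of the path lie in different components, since otherwise there is a cycle of length at most $|U|+2\le3s$. So $|U|+2c(U)$ does not increase, and the assertion follows.

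Put $s_{-1}:=0$, $s_\ell:=7t(3+3s_{\ell-1})^7$ for $\ell\in[0,6]$, and $\gamma:=\delta/14$. Choose $\Gamma_0,\dots,\Gamma_6$ in this order by Lemma~\ref{lem:girth}, with girth greater than $3s_6$. The colours of $\Gamma_\ell$, which serve as records, are all subsets of $V(\Gamma_0)\cup\dots\cup V(\Gamma_{\ell-1})$ of size at most $s_{\ell-1}$. By the degree bound, we may take $\Gamma_\ell$ so large that at most $\gamma|\Gamma_\ell|$ vertices lie within distance two of any given $s_6$ vertices.

Let $|W|\le t$. We claim that $|C_\ell(W)|\le s_\ell$ and that $C_\ell(W)\subseteq V(\Gamma_0)\cup\dots\cup V(\Gamma_\ell)$. Start with the at most $7t$ coordinates that $C_\ell(W)$ must contain. For $i=\ell,\ell-1,\dots,0$, enlarge the part of the current set inside $\Gamma_i$ to a convex set as above, and add the records of its edges. This convex set induces a forest, so each round multiplies the size by at most $3+3s_{\ell-1}$. Records only add vertices at lower levels, so the final set is closed. This proves the claim. In particular, $C_{\ell-1}(W)$ is a colour of $\Gamma_\ell$.

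Delete from $L$ and $L'$ all labels having a coordinate within distance two of $C_6(W)$. Both sets still have density at least $7\gamma$. If a set has density at least $i\gamma$ in a product of $i\ge2$ factors, then at least a $\gamma$-fraction of the values of the first coordinate have fibres of density at least $(i-1)\gamma$. So we can choose an edge $\xi_0\xi_0'$ of $\Gamma_0$ with record $C_{-1}(W)$ such that the fibres of $L$ over $\xi_0$ and of $L'$ over $\xi_0'$ have density at least $6\gamma$. Continue inside these fibres, using the record $C_{\ell-1}(W)$ in $\Gamma_\ell$. After seven steps we obtain $W$-adjacent labels $\xi\in L$ and $\xi'\in L'$.
\end{proof}

\section{Embedding}\label{sec:emb}

In this section we prove Lemma~\ref{lem:emb}. Suppose that it fails. Then there is a sequence of $H_\theta$-free two-sided graphs $G$ with sides of size $n\to\infty$, such that $\alpha(G)=o(n)$ and $(X,Y)$ is $o(1)$-regular with density tending to some $p>\theta/2$. After deleting $o(n)$ vertices, we may assume that $|N(v)|=(p+o(1))n$ for every vertex $v$. These assumptions are symmetric in $X$ and $Y$, and they survive the deletion of $O(1)$ vertices. Put $h:=|H_\theta|$.

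A set is \emph{large} if it has size $\Omega(n)$, and \emph{almost every} vertex means all but $o(n)$ vertices. Regularity gives the following.
\begin{itemize}
\item[(R)] If $B$ is a large subset of one side, then almost every vertex of the other side has $(p+o(1))|B|$ neighbours in $B$.
\end{itemize}
All statements below apply to arbitrary sequences of vertices, edges or sets, and along any subsequence. By choosing a worst instance for each $n$, we see that their $o(\cdot)$ terms are uniform in the vertices and edges involved.

We need two lemmas. Only the first uses that $p>\theta/2$.

\begin{lemma}\label{lem:active}
$G$ contains a member of $\cF$.
\end{lemma}

\begin{lemma}\label{lem:inactive}
Let $F\in\cF$ have key $\kappa$. For almost every $c_1\in X$ the following holds. For almost every $c_2\in X$, there is a copy of $F-\kappa$ in $G$ in which these two vertices play the roles of $c_1$ and $c_2$.
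\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
We embed $H_\theta$ piece by piece, always avoiding the vertices already used. By Lemma~\ref{lem:active}, embed one member of $\cF$. Let $\kappa\in X$ be its key and put $B:=N(\kappa)$. For each other member in turn, use Lemma~\ref{lem:inactive} and (R) to embed it without its key so that $B\cap N(c_1)\cap N(c_2)$ is large, and replace $B$ by this set.

The final set $B\subseteq Y$ is large, so it contains a path on $|\cF|-1$ unused vertices. Use these as the missing keys. Each is adjacent to the corresponding $c_1$ and $c_2$, and together with $\kappa$ they form a cycle. We have embedded the graph $H'$ with all non-key vertices on their original sides. Embed $H''$ in the same way, exchanging $X$ and $Y$.

By (R), we can choose $Z_X\subseteq X$ one vertex at a time so that $N(\{v\}\cup Z_X)$ is large for every embedded $v\in X$. Then choose $Z_Y\subseteq N(Z_X)$ so that $N(\{v\}\cup Z_Y)$ is large for every embedded $v\in Y$. Each of these large sets spans two disjoint edges on unused vertices. This completes a copy of $H_\theta$, a contradiction.
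\end{proof}

\subsection{Thick graphs}

A subgraph $J$ of $G[X]$ or $G[Y]$ is \emph{thick} if $V(J)$ is large and $\alpha(J)=o(n)$. For example, every large subset of a side induces a thick graph. We shall show that the edges carrying the witnesses we need still form thick graphs.

\begin{fac}\label{fac:deg}
Let $J$ be a thick graph with any orientation, let $m$ be fixed and let $U\subseteq V(J)$. Then all but $o(n)$ vertices of $U$ have at least $m$ out-neighbours in $U$.
\end{fac}

\begin{proof}
The exceptional vertices induce a graph in which every subgraph has average degree less than $2m$. This graph is $2m$-colourable, so it has at most $2m\alpha(J)$ vertices.
\end{proof}

An \emph{$m$-bouquet} with \emph{hub} $v$ and distinct \emph{tips} $u_1,\dots,u_m$ consists of one fan on the path $u_ivu_\ell$ for each $i<\ell$, where the $\binom m2$ edges that these fans have in the opposite side are pairwise disjoint. Its \emph{arms} are the edges $vu_i$.

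\begin{lemma}\label{lem:bouquet}
Let $J$ be a thick graph with any orientation and let $m\ge2$ be fixed. Almost every vertex of $J$ is the hub of an $m$-bouquet whose arms lie in $J$ and are directed away from the hub.
\end{lemma}

\begin{proof}
For each $v\in V(J)$, fix a maximal matching $M_v$ in $G[N(v)]$. It has at least $pn/3$ edges. Choose $v\in V(J)$ uniformly at random. For all $i<\ell$, independently choose a uniformly random ordered edge $(y_{i\ell},y_{\ell i})$ of $M_v$. These edges are disjoint with probability $1-o(1)$.

Fix $i$, and put $\mathbf y_i:=(y_{i\ell})_{\ell\ne i}$ and $U_i:=V(J)\cap N(\mathbf y_i)$. Note that $v\in U_i$. For each of the $O(n^{m-1})$ values of $\mathbf y_i$, only $o(n)$ vertices of $U_i$ have fewer than $m$ out-neighbours in $U_i$, by Fact~\ref{fac:deg}. The pair $(v,\mathbf y_i)$ takes each value with probability $O(n^{-m})$. So with probability $1-o(1)$, the vertex $v$ has at least $m$ out-neighbours in every $U_i$. Distinct out-neighbours $u_i\in U_i$ then give the bouquet.
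\end{proof}

We combine this with a standard observation. Suppose that $m\ge7/p^2$ and that each of $m$ vertices has $(p+o(1))|B|$ neighbours in a large set $B$. By convexity, a pair of them has on average at least $(p^2-\frac1m-o(1))|B|$ common neighbours in $B$. Hence
\begin{equation}\label{eq:pairs}
\text{at least a $\tfrac{p^2}3$-fraction of the pairs have at least $\tfrac{p^2}2|B|$ common neighbours in $B$.}
\end{equation}

\begin{defn}
For a thick graph $J$, let $J^+$ be the graph on the whole opposite side formed by the inner edges which cap $2h$ vertex-disjoint fans with arms in $J$.

An inner edge $uv$ is \emph{exposed at $v$} if it is an arm of $2h$ fans with hub $v$, pairwise disjoint outside $\{u,v\}$, in each of which the tips have at least $p^2n/3$ common neighbours on the other side. It is \emph{exposed} if it is exposed at both ends.
\end{defn}

\begin{lemma}\label{lem:thick}
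If $J$ is thick, then so are $J^+$ and the spanning subgraph of $J$ formed by its exposed edges.
\end{lemma}

\begin{proof}
Let $B$ be a large subset of the side opposite to $J$. Discard the $o(n)$ vertices of $J$ that violate (R) for $B$. By Lemma~\ref{lem:bouquet} and \eqref{eq:pairs}, there is a fan with arms in $J$ whose tips have a large common neighbourhood in $B$. Replace $B$ by this neighbourhood, delete the fan from $G$, and repeat. After $2h$ rounds the set $B$ is still large, so it spans an edge of $G$, and this edge lies in $J^+$. Hence $J^+$ is thick.

For the second assertion, orient $J$ arbitrarily and let $U\subseteq V(J)$ be large. Apply Lemma~\ref{lem:bouquet} to $J[U]$ with $m$ a large constant, and apply \eqref{eq:pairs} to the tips, with $B$ the whole opposite side. Some tip lies in at least $p^2(m-1)/3\ge2h$ of the pairs counted in \eqref{eq:pairs}, so its arm is exposed at its tail. Thus the edges exposed at their tails form a thick spanning subgraph of $J$. Reverse the orientation of this subgraph and repeat the argument.
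\end{proof}

We say that an arrow, or a relation from Definition~\ref{def:rel}, holds \emph{robustly} if, for every set of at most $h$ vertices, it has a witness whose additional vertices are distinct and avoid both this set and the vertices being related. For `$c$ follows $e$', we require this with either end of $e$ as the hub of the fan containing $e$. Witnesses for robust relations can be added greedily, so to embed a member of $\cF$ it suffices to find the objects listed in Definition~\ref{def:F} with all relations holding robustly. Each witness has fewer than $h$ vertices. Hence a relation is robust if its witness can be built in steps with $2h$ disjoint choices at each step.

For a vertex $v$, let $J_v$ be the graph formed by the exposed edges of
\[
G[N(v)]^{+}\quad\text{if }v\in X,\qquad\qquad (G[N(v)]^{+})^{+}\quad\text{if }v\in Y.
\]
By Lemma~\ref{lem:thick}, $J_v$ is a thick graph with vertex set $X$. By definition, all its edges robustly remember $v$.

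\begin{lemma}\label{lem:follow}
Every exposed edge $e$ is robustly followed by almost every vertex of $X$.
\end{lemma}

\begin{proof}
Consider each of the $4h$ fans showing that $e$ is exposed, and let $B$ be the common neighbourhood of its tips on the other side. Every edge of $G[B]$ caps this fan. Associate with the fan the graph $G[B]^+$ if $e\subseteq X$, and $(G[B]^+)^+$ if $e\subseteq Y$. These are thick graphs with vertex set $X$. By Fact~\ref{fac:deg}, almost every $c\in X$ has degree at least $2h$ in all of them. To build a witness for such a vertex $c$, choose one of the fans at $e$, then an edge at $c$ in the associated graph, and then the one or two fans leading from this edge to an edge of $G[B]$. There are $2h$ disjoint choices at each step.
\end{proof}

\subsection{Marked vertices}

For $z\in Y$, let $V_z$ be the set of vertices of $X$ that $z$ marks robustly. The next lemma explains the factor $\frac12$ in the critical density $\theta/2$.

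\begin{lemma}\label{lem:mark}
We have $\sum_{z\in Y}|V_z|\ge(p-o(1))n^2$. If $G$ contains no copy of $F_0$, then $\sum_{z\in Y}|V_z|\ge(2p-o(1))n^2$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and an integer $m\ge4h/\eta$. By Lemma~\ref{lem:bouquet} and averaging, almost every $x\in X$ has the following property: for almost every $c\in X$ there is an $m$-bouquet $Q_c$ with hub $x$ and arms in $J_c$. Fix such an $x$. For $z\in Y$, let $d_c(z)$ be the fraction of the tips of $Q_c$ adjacent to $z$, where $d_c(z):=0$ if $Q_c$ is undefined. Let $\bar d(z)$ be the average of $d_c(z)$ over $c\in X$. Then $\sum_z\bar d(z)=(p+o(1))n$.

Put $M:=\{z\in Y:x\in V_z\}$ and fix $c$. By Fact~\ref{fac:deg}, almost every $z$ has at least $2h$ neighbours in $N(u)\cap N(w)$ whenever it is adjacent to two tips $u,w$ of $Q_c$. If such a vertex $z$ has $d_c(z)\ge\eta$, then it is adjacent to at least $4h$ tips. Pairing them up gives $2h$ fans that are disjoint outside $x$, and so $z\in M$. Thus $\sum_{z\notin M}d_c(z)\le(\eta+o(1))n$. Averaging over $c$, we obtain
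\begin{equation}\label{eq:mark}
\sum_{z\in M}\bar d(z)\ge(p-2\eta)n .
\end{equation}
Since $\bar d\le1$ and $\eta$ is arbitrary, summing over $x$ gives the first assertion.

Suppose that $Z:=\{z:\bar d(z)>\frac12+\eta\}$ has size at least $\eta n$. By Lemma~\ref{lem:thick}, it spans an exposed edge $f=zz'$. The average of $d_c(z)+d_c(z')-1$ over $c$ exceeds $2\eta$, so the set $U$ of all $c$ with $d_c(z)+d_c(z')\ge1+\eta$ is large. By Lemma~\ref{lem:follow}, almost every vertex of $U$ robustly follows $f$. Choose a path $c_1\kappa c_2$ of such vertices, avoiding $x$. At least $\eta m\ge4h$ tips of $Q_{c_1}$ are adjacent to both $z$ and $z'$. So $f$ caps a fan of $Q_{c_1}$ which avoids $z,z',c_1,\kappa,c_2$. Its arms lie in $J_{c_1}$, so they robustly remember $c_1$. This gives a copy of $F_0$.

Therefore, if there is no copy of $F_0$, then $|Z|<\eta n$. Now \eqref{eq:mark} gives $(\frac12+\eta)|M|+\eta n\ge(p-2\eta)n$, and so $|M|\ge(2p-8\eta)n$. Summing over $x$ gives the second assertion.
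\end{proof}

\subsection{Proofs of Lemma~\ref{lem:active} and Lemma~\ref{lem:inactive}}

\begin{proof}[Proof of Lemma~\ref{lem:active}]
We may assume that $G$ contains no copy of $F_0$. Put $\eta:=(2p-\theta)/3>0$ and fix an integer $m\ge8k^2/\eta$. By Lemma~\ref{lem:mark}, the set
\[
Z:=\{z\in Y:|V_z|\ge(\theta+\eta)|X|\}
\]
is large.

A thick graph remains thick after deleting the edges of a bounded number of matchings, and a maximal matching in it covers almost every vertex. So for each $z\in Y$ we can fix $m$ edge-disjoint matchings in $J_z$, each covering almost every vertex of $X$. Let $E_z$ be their union. By Lemma~\ref{lem:follow}, there are $o(n^3)$ triples $(c,z,e)$ with $e\in E_z$ such that $c\in X$ does not robustly follow $e$. By averaging and (R), almost every $c\in X$ has the following two properties:
\begin{itemize}
\item for almost every $z\in Y$, the vertex $c$ robustly follows all but $o(n)$ edges of $E_z$;
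\item the set $N(c)\cap Z$ is large.
\end{itemize}
Choose a path $c_1\kappa c_2$ of such vertices. The set of all $z\in N(c_1)\cap Z$ for which $c_2$ robustly follows all but $o(n)$ edges of $E_z$ is large. By Lemma~\ref{lem:bouquet}, it contains the tips $z_0,z_2$ and the hub $z_1$ of a fan avoiding $c_1,\kappa,c_2$.

View each matching as an involution of $X$ which fixes the uncovered vertices. Choose $x_0\in X$ uniformly at random. For $i\in[1,2k-2]$, obtain $x_i$ from $x_{i-1}$ by applying one of the $m$ matchings of $z_1$ if $i$ is odd, and one of the $m$ matchings of $z_2$ if $i$ is even, chosen uniformly and independently. Every $x_i$ is uniformly distributed on $X$. So with probability $1-o(1)$, no $x_i$ is an already used vertex, is uncovered by one of these $2m$ matchings, or lies on an edge of $E_{z_1}\cup E_{z_2}$ that $c_2$ does not robustly follow. Whenever $x_{i-1}$ is covered by all the matchings, $x_i$ is uniform among $m$ distinct vertices, so it repeats an earlier vertex with probability at most $2k/m$. Altogether, with probability at least $1-4k^2/m-o(1)>1-\eta$, the sequence $x_0\dots x_{2k-2}$ is a path of unused vertices for which (a) and (b) of Definition~\ref{def:F} hold robustly.

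The number of $i\in[0,k-1]$ with $x_{2i}\in V_{z_0}$ is at most $k$, and its expectation is at least $(\theta+\eta)k=j+\eta k$. So it is at least $j+1$ with probability at least $\eta$. Some outcome therefore satisfies (a), (b) and (c) robustly for some $P$, and $G$ contains $F_P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inactive}]
Without the key, we are free to choose $c_2$ last. First let $F=F_0$ and let $c_1\in X$ be arbitrary. By Lemma~\ref{lem:thick}, the graph $J_{c_1}^+$ has an exposed edge $f$. This edge caps a fan avoiding $c_1$ and the ends of $f$, whose arms robustly remember $c_1$. By Lemma~\ref{lem:follow}, almost every $c_2\in X$ robustly follows $f$, as required.

Now let $F=F_P$. By Lemma~\ref{lem:mark}, the set $Z:=\{z\in Y:|V_z|\ge pn/2\}$ is large. For almost every $c_1\in X$, the set $N(c_1)\cap Z$ is large by (R). By Lemma~\ref{lem:bouquet}, it contains the tips $z_0,z_2$ and the hub $z_1$ of a fan avoiding $c_1$.

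Write $J^{(i)}:=J_{z_1}$ for odd $i$ and $J^{(i)}:=J_{z_2}$ for even $i$. Put $U_{2k-2}:=V_{z_0}$. For $i=2k-2,\dots,1$, let $U_{i-1}$ be the set of vertices of degree at least $h$ in $J^{(i)}[U_i]$. By Fact~\ref{fac:deg}, all these sets are large. So we can greedily choose a path $x_0\dots x_{2k-2}$ of unused vertices with $x_i\in U_i$ and $x_{i-1}x_i\in E(J^{(i)})$. Conditions (a) and (c) of Definition~\ref{def:F} hold robustly. All edges of the path are exposed, so by Lemma~\ref{lem:follow}, condition (b) holds robustly for almost every $c_2\in X$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AY} N.~Alon and R.~Yuster. $H$-factors in dense graphs. \emph{J. Combin. Theory Ser. B}, 66:269--282, 1996.

\bibitem{BL} J.~Balogh and J.~Lenz. On the Ramsey--Tur\'an numbers of graphs and hypergraphs. \emph{Israel J. Math.}, 194:45--68, 2013.

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms}, 49:669--693, 2016.

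\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s. On a Ramsey--Tur\'an type problem. \emph{J. Combin. Theory Ser. B}, 21:166--168, 1976.

\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang. $H$-factors in graphs with small independence number. arXiv:2207.03058, 2022.

\bibitem{DMR} I.~Dinur, E.~Mossel and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.}, 39:843--873, 2009. arXiv:cs/0504062.

\bibitem{Erd} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{EHSS} P.~Erd\H{o}s, A.~Hajnal, V.~T. S\'os and E.~Szemer\'edi. More results on Ramsey--Tur\'an type problems. \emph{Combinatorica}, 3:69--81, 1983.

\bibitem{ESi} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.}, 1:51--57, 1966.

\bibitem{ESo} P.~Erd\H{o}s and V.~T. S\'os. Some remarks on Ramsey's and Tur\'an's theorem. In \emph{Combinatorial Theory and its Applications}, Colloq. Math. Soc. J\'anos Bolyai 4, pages 395--404, 1970.

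\bibitem{ESt} P.~Erd\H{o}s and A.~H. Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.}, 52:1087--1091, 1946.

\bibitem{KS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B}, 148:60--83, 2021.

\bibitem{Kom} J.~Koml\'os. Tiling Tur\'an theorems. \emph{Combinatorica}, 20:203--218, 2000.

\bibitem{KoSi} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, pages 295--352, 1996.

\bibitem{KO} D.~K\"uhn and D.~Osthus. The minimum degree threshold for perfect graph packings. \emph{Combinatorica}, 29:65--107, 2009.

\bibitem{LRSS} H.~Liu, C.~Reiher, M.~Sharifzadeh and K.~Staden. Geometric constructions for Ramsey--Tur\'an theory. arXiv:2103.10423, 2021.

\bibitem{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.}, 171:295--341, 2010.

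\bibitem{SS} M.~Simonovits and V.~T. S\'os. Ramsey--Tur\'an theory. \emph{Discrete Math.}, 229:293--340, 2001.

\bibitem{Sz} E.~Szemer\'edi. On graphs containing no complete subgraph with 4 vertices (in Hungarian). \emph{Mat. Lapok}, 23:113--116, 1972.

\end{thebibliography}

\end{document}
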